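\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Algorithms, Prices, and Majorities:\\
A Short Proof of the Penn--Patty Compliance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
People adjust their conduct to the algorithms that classify them, and the adjustment depends on what is at stake. Penn and Patty (2023) show that when a majority sets the stakes, every classifier that uses its data produces the same rate of compliance, namely the rate the median voter wants. I give a short, self-contained proof of this theorem under the original assumptions. One identity writes each voter's payoff as the profit of a trader who posts a price, and one first derivative shows that this profit has a single peak. The proof needs no second derivatives, no separate existence argument, and no division into cases by behavior or by the direction of the classifier. The algorithm designer's payoff has the same form, so the same lemma also yields the characterization of equilibrium classifiers, with a correction at the boundary.
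\end{abstract}

\section{Introduction}

A speed camera deters drivers only to the extent that tickets are costly. The rule that issues the tickets is usually written by a specialist, while the size of the fine is a political decision. Audits and pretrial risk scores divide authority in much the same way. It is natural to ask which of the two authorities ends up controlling how people behave.

\citet{PP23} give a sharp answer. In their model a designer picks a classifier, the population votes on a budget-balanced reward for being classified favorably, and each person decides whether to comply with some standard. Call a classifier \textbf{null} if it ignores its data. Their main theorem says that, for every non-null classifier, the median voter's favorite reward is a Condorcet winner, and \textit{the resulting rate of compliance and every voter's payoff are the same for all such classifiers}. It also identifies that rate. The theorem is spread over their Propositions 5, 7 and 8 and Corollaries 1 and 2. Proposition \ref{main} below collects all of these statements.

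The proof given here rests on the observation that everyone in the model faces the same pricing problem. Think of a trader who holds a stock $w\in[0,1]$ of some good and must post a price. A voter who complies has the payoff of this trader with $w=1$, and a voter who does not has the payoff with $w=0$. The trader's profit is single-peaked, by an argument of a few lines (Lemma \ref{price}). The electorate therefore splits into two blocs, and the larger one wins. This is the entire proof of the main theorem.

The designer is the same trader with a fractional stock, up to an affine change of payoff. This replaces the longest calculation in \citet{PP23}, the one behind their Proposition 4, and leads directly to their description of equilibrium (Propositions \ref{shape} and \ref{equil} below). The main theorem does not depend on these two applications.

\subsection{Related Literature}

The model and the main theorem belong to Penn and Patty. What is offered here is a proof, which touches on three bodies of work.

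\paragraph{Voting on Incentives.} The budget-balanced election follows \citet{MR81}, and \citet{Al17} studies majority choice between rewards and punishments. A voter's preferences over rewards can have two peaks in this model, so the theorem of \citet{Bl48} does not apply directly. Single-crossing arguments \citep{GS96} identify the decisive voter, but leave open whether that voter has a favorite policy and what it is. I use neither result. The final count of two blocs is taken from \citet{PP23}.

\paragraph{Virtual Values.} Lemma \ref{price} is standard price theory. Its function $\psi_w$ is the virtual value of \citet{My81} when $w=1$ and the virtual cost of \citet{MS83} when $w=0$; \citet{BR89} explain the link to monopoly pricing. Intermediate weights appear in screening problems such as that of \citet{Ju00}. The monotonicity of these functions under log-concavity is classical \citep[see][]{BB05}, as is the proof by integrating ratios of densities. \citet[Section 4.4]{PP23} themselves point out, in an aside, that the voters' objectives are related to monopoly profit and their first-order conditions to virtual values. I turn that remark into the proof and extend it to the designer.

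\paragraph{Classifiers That Change Behavior.} Behavioral responses to classification are studied by \citet{Ha16}, \citet{Pe20} and \citet{Jung20}, among others. \citet{PP26a} characterize optimal rules for continuous signals and a fixed reward, using the sign of the designer's marginal value. \citet{PP26b} treat the stakes as a tool for achieving fairness. In neither model are the stakes put to a vote. The only earlier proof of the main theorem that I know is the original one, and all comparisons and result numbers refer to its arXiv text. I have not seen the proofs in the related journal article \citep{PP25}.

\section{The Model}

There is a unit mass of \textbf{individuals}. Each chooses a \textbf{behavior} $\beta\in\{0,1\}$, where $\beta=1$ is called compliance, and then receives a \textbf{decision} $d\in\{0,1\}$. An individual's \textbf{type} $\gamma\in\mathbf{R}$ is her private cost of complying. Types have a continuously differentiable distribution function $F$, with density $f$ and median $\gamma_\mu$.

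\begin{assumption}\label{lc}
The density $f$ is positive on $\mathbf{R}$, and $\log f$ is concave.
\end{assumption}

\subsection{Signals and Classifiers}

Each behavior generates a \textbf{signal} $s\in\{0,1\}$, which equals $\beta$ with probability $\phi\in(\frac12,1]$. A \textbf{classifier} $\delta=(\delta_1,\delta_0)\in[0,1]^2$ answers the signal $s$ with the decision $d=s$ with probability $\delta_s$. Compliers and non-compliers thus receive $d=1$ with respective probabilities
\[
p=\phi\delta_1+(1-\phi)(1-\delta_0),\qquad q=(1-\phi)\delta_1+\phi(1-\delta_0).
\]
The \textbf{responsiveness} of the classifier is $\rho=p-q=(2\phi-1)(\delta_1+\delta_0-1)$. The classifier is \textbf{null} if $\rho=0$.

\subsection{Individual Payoffs}

The decision $d=1$ carries a \textbf{reward} $r\in\mathbf{R}$, paid for by an equal tax on everyone. Let $\bar d$ be the share who receive $d=1$ and $\pi$ the share who comply. An individual's payoff is
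\begin{equation}\label{payoff}
r(d-\bar d)-\beta\gamma+t\pi,
\end{equation}
where $t\ge0$ is the value that everyone places on aggregate compliance.

\subsection{The Designer's Payoffs}

The \textbf{designer} earns $A_1$ from a complier who receives $d=1$ and $A_0$ from one who receives $d=0$. He earns $B_1$ from a non-complier who receives $d=0$ and $B_0$ from one who receives $d=1$.\footnote{This is the labeling in Table 1 of \citet{PP23}, which their analysis follows.} His gains from classifying the two behaviors correctly are $a=A_1-A_0$ and $b=B_1-B_0$. He is \textbf{accuracy aligned} if $a,b\ge0$ and \textbf{accuracy misaligned} if $a,b\le0$.

\section{Responding to the Stakes: A Pricing Problem}

No individual can move $\bar d$ or $\pi$. Complying therefore raises her expected reward by
\[
k=r\rho,
\]
which I call the \textbf{price} paid for compliance. She complies when $\gamma\le k$, so $\pi=F(k)$.

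For $w\in[0,1]$ and $c\in\mathbf{R}$, define
\[
R_{w,c}(k)=(k-c)\bigl(w-F(k)\bigr),\qquad \psi_w(k)=k+\frac{F(k)-w}{f(k)}.
\]
The first function is the profit of a trader who values a good at $c$ and makes net sales $w-F(k)$ at the price $k$.

\begin{lemma}\label{price}
The equation $\psi_w(k)=c$ has exactly one solution. The function $R_{w,c}$ is strictly increasing to the left of this solution and strictly decreasing to its right.
\end{lemma}

\begin{proof}
See Appendix \ref{proofs}, which also contains the proofs of the propositions.
\end{proof}

Log-concavity enters the paper only through this lemma.

\section{Voting on the Reward}

Fix a classifier. Because the budget balances, an individual's expected net transfer is the price times the gap between her own behavior and average behavior. As the appendix verifies, type $\gamma$ then expects from behavior $\beta$ the payoff
\begin{equation}\label{key}
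\beta(t-\gamma)+R_{\beta,t}(k).
\end{equation}
The type appears only in the first term, and the policy only in the second.

\subsection{The Median Voter Theorem}

One reward \textbf{beats} another if more than half of the population strictly prefers it. A \textbf{Condorcet winner} is a reward that nothing beats.

\begin{proposition}[Main theorem; Penn and Patty]\label{main}
Each of the equations
\begin{equation}\label{peaks}
k_0=t-\frac{F(k_0)}{f(k_0)},\qquad k_1=t+\frac{1-F(k_1)}{f(k_1)}
\end{equation}
has a unique solution. Put
\[
\hat\gamma=k_0F(k_0)+k_1\bigl(1-F(k_1)\bigr)+t\bigl(F(k_1)-F(k_0)\bigr),
\]
and let $k^*=k_1$ if $\gamma_\mu\le\hat\gamma$ and $k^*=k_0$ otherwise. For every non-null classifier:
\begin{enumerate}
\item[(i)] Conditional on behavior $\beta$, a voter's payoff is strictly quasiconcave in $r$ and is maximized at $k_\beta/\rho$.
\item[(ii)] The only ideal reward of type $\gamma$ is $k_1/\rho$ if $\gamma<\hat\gamma$ and $k_0/\rho$ if $\gamma>\hat\gamma$. Type $\hat\gamma$ has exactly these two ideal rewards.
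\item[(iii)] The reward $r^*=k^*/\rho$ is a Condorcet winner. It beats every other reward, except that it ties with $k_0/\rho$ when $\gamma_\mu=\hat\gamma$.
\item[(iv)] At $r^*$, compliance is $F(k^*)$ and type $\gamma$ receives $(t-k^*)F(k^*)+\max\{k^*-\gamma,0\}$. Neither quantity depends on the classifier.
\end{enumerate}
For every null classifier and every reward, compliance is $F(0)$ and type $\gamma$ receives $tF(0)+\max\{-\gamma,0\}$.
\end{proposition}

The electorate is really choosing the price $k$, and it offsets any change of $\rho$ to another nonzero value by rescaling $r$. Resolving the tie in (iii) in favor of $k_1$ is Penn and Patty's convention, which I keep throughout.

\begin{remark}
The proof uses the classifier only through $p$ and $q$. Proposition \ref{main} therefore holds for any signal whose distribution depends only on behavior, with $\rho=p-q$.
\end{remark}

\subsection{The Designer and Equilibrium}

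It is convenient to describe a classifier by the probabilities $x_s=\Pr[d=1\mid s]$, so that $x_1=\delta_1$ and $x_0=1-\delta_0$. Write $\phi_1=\phi$ and $\phi_0=1-\phi$. The designer's expected payoff is
\begin{equation}\label{designer}
U=B_1-bq+W\,F(k),\qquad\text{where } W=(A_0+ap)-(B_1-bq)
\end{equation}
is his gain from one more complier. For fixed $r$, the quantities $q$, $k$ and $W$ are affine in $x_s$, with respective slopes
\begin{equation}\label{slopes}
1-\phi_s,\qquad \kappa_s=r(2\phi_s-1),\qquad \lambda_s=a\phi_s+b(1-\phi_s).
\end{equation}
When $\lambda_s\neq0$, put $w_s=b(1-\phi_s)/\lambda_s$. This number plays the role of the trader's stock.

\begin{proposition}\label{shape}
Let $r\ne0$, and let the designer be accuracy aligned or misaligned. As a function of $\delta_s$ alone, $U$ is strictly quasiconvex if $\lambda_s\kappa_s>0$ and strictly quasiconcave if $\lambda_s\kappa_s<0$. If $\lambda_s=0$, it is strictly monotone when $W\ne0$ and constant when $W=0$.
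\end{proposition}

Since $\kappa_0=-\kappa_1$, the payoff is strictly quasiconvex in one coordinate and strictly quasiconcave in the other whenever $\lambda_0\lambda_1\ne0$. This is Proposition 4 of \citet{PP23}. Their hypothesis $(a,b)\neq(0,0)$ gives $\lambda_0\lambda_1\ne0$ except when $\phi=1$ and $ab=0$, where strictness can fail.

\begin{definition}
A pair $(r,\delta)$ is an \textbf{equilibrium} if $\delta$ maximizes $U$ given $r$, and $r$ maximizes the median voter's payoff given $\delta$, with a tie between $k_0$ and $k_1$ resolved as above. It is \textbf{non-null} if $r\rho\ne0$.
\end{definition}

\begin{proposition}\label{equil}
Let the designer be accuracy aligned.
\begin{enumerate}
\item[(i)] If $k^*\ne0$, an equilibrium with $r=0$ exists if and only if $F(0)\notin(w_1,w_0)$. The interval is read as empty when $\lambda_0\lambda_1=0$.
\item[(ii)] Suppose that $\lambda_0\lambda_1\ne0$ or $A_1\ne B_1$, and put
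\[
H_s=\lambda_s\bigl(F(k^*)+k^*f(k^*)\bigr)-b(1-\phi_s).
\]
Every non-null equilibrium has $r=k^*/\rho$ and, for some $m\in(0,1]$, takes the form
\[
\begin{array}{|c||c|c|c|}\hline
\text{Signs}&(\delta_1,\delta_0)&G&H\\ \hline\hline
k^*>0,\ r>0&(1,\,m)&k^*f(k^*)(A_1-B_0)&H_0\\ \hline
k^*>0,\ r<0&(1-m,\,0)&k^*f(k^*)(A_1-B_0)&H_1\\ \hline
k^*<0,\ r>0&(0,\,1-m)&k^*f(k^*)(B_1-A_0)&H_0\\ \hline
k^*<0,\ r<0&(m,\,1)&k^*f(k^*)(B_1-A_0)&H_1\\ \hline
\end{array}
\]
where $k^*(G-mH)\ge0$, with equality if $m<1$.
\end{enumerate}
\end{proposition}

Part (i) is Proposition 10 of \citet{PP23} in the form that their proof treats, with a reward of zero. I make no claim about null classifiers paired with nonzero rewards.

Part (ii) is their Proposition 11, with two corrections. First, their formulas amount to setting $m$ equal to $G/H$, truncated to $[0,1]$. Part (ii) gives exactly this when $k^*H>0$. When $k^*H<0$ it also allows the corner $m=1$, and Section \ref{example} shows that this corner occurs. Second, the case $\lambda_0\lambda_1=0$, $A_1=B_1$ has to be excluded. There a whole edge of the square gives the designer his highest possible payoff at every reward, so non-null equilibria form a continuum whenever $k^*\neq0$. For $\phi<1$ the exclusion removes only the designer whose four payoffs are equal.

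\subsection{Welfare}

Transfers cancel in the aggregate, so the average individual payoff is $\int_{-\infty}^k(t-\gamma)f(\gamma)\,d\gamma$. This is maximized only at $k=t$, whereas \eqref{peaks} gives $k_0<t<k_1$. Hence, as \citet{PP23} found, the majority never picks the efficient price.

\subsection{An Aside on the Two Proofs}

The original proof of the main theorem expands the payoffs of compliers and non-compliers separately in $(\delta_1,\delta_0,\phi,r)$ and derives a first-order condition for each. For uniqueness, it computes both second derivatives at the critical points and signs them with the theorem that $F$ and $1-F$ inherit log-concavity from $f$. For existence, it runs a limit argument whose four cases depend on the behavior and the sign of $\rho$. The designer's problem then requires two more critical-point formulas and two more second derivatives.

Here the identity \eqref{key} removes the cases. The fact that $\psi_w(k)-k$ is continuous and nondecreasing gives existence, uniqueness and single-peakedness together, and it is proved directly from Assumption \ref{lc}. The designer requires a substitution into the same lemma. The argument also never differentiates $f$. The original one does, although Assumption \ref{lc} allows $f$ to have kinks.

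\subsection{An Example}\label{example}

Let $f(\gamma)=\frac12e^{-|\gamma-1|}$, so that $\gamma_\mu=1$. Then $F=f$ to the left of $1$, and $1-F=f$ to the right. For $t\in[0,2]$ it follows that
\[
k_0=t-1,\qquad k_1=t+1,\qquad \hat\gamma=t+\tfrac12e^{-t}-\tfrac12e^{t-2}.
\]
At $t=0$ the complier's peak lies on the kink of $f$, where her payoff has no second derivative. At $t=1$ we have $\hat\gamma=\gamma_\mu$, so the tie in Proposition \ref{main}(iii) can occur.

At $t=\frac12$ we have $\hat\gamma\approx0.69$, so $k^*=-\frac12$ and every non-null classifier yields compliance $\frac12e^{-3/2}\approx11\%$. Suppose also that $\phi=1$ and that the designer maximizes accuracy ($A_1=B_1=1$, $A_0=B_0=0$). The classifier $(1,1)$ makes no errors and is therefore optimal at every reward. Together with $r=-\frac12$ it is a non-null equilibrium, in the last row of the table with $m=1$. Here $G/H=-1$, so the truncated formula would omit it.

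\section{Conclusion}

A majority that controls the stakes controls the price of compliance. The designer can then affect behavior only by making the classifier null.

\paragraph{The Argument.} Compliers, non-compliers and the designer all evaluate that price through a function of the form $(k-c)(w-F(k))$. The single peak of this function gives both the median voter theorem and the form of the equilibrium classifier.

\paragraph{Further Questions.} Identity \eqref{key} does not use log-concavity. For any continuous cost distribution, all non-null classifiers therefore offer the voters the same election over prices. The designer's side is less robust, since Proposition \ref{shape} relies on the monotonicity of $\psi_w$. It would be useful to know what equilibrium classifiers look like when that monotonicity fails.

\appendix

\section{Proofs}\label{proofs}

\noindent\textbf{Lemma \ref{price}} \textit{The equation $\psi_w(k)=c$ has exactly one solution, and $R_{w,c}$ rises strictly before it and falls strictly after it.}

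\begin{proof}
Since $F-w=(1-w)F-w(1-F)$,
\[
\psi_w(k)-k=\int_0^\infty\left[(1-w)\,\frac{f(k-u)}{f(k)}-w\,\frac{f(k+u)}{f(k)}\right]du.
\]
Because $\log f$ is concave, the first ratio is nondecreasing in $k$ and the second is nonincreasing. So $\psi_w$ is the identity plus a continuous nondecreasing function, and hence is an increasing bijection of $\mathbf{R}$. Finally, $R_{w,c}'(k)=f(k)\bigl(c-\psi_w(k)\bigr)$.
\end{proof}

\noindent\textbf{Proposition \ref{main}} \textit{For every non-null classifier the majority chooses the price $k^*$, as detailed in (i)--(iv). For every null classifier the price is zero.}

\begin{proof}
Behavior $\beta$ leads to $d=1$ with probability $q+\rho\beta$, and averaging gives $\bar d=q+\rho F(k)$. The expectation of \eqref{payoff} is therefore
\[
k\bigl(\beta-F(k)\bigr)-\beta\gamma+tF(k)=\beta(t-\gamma)+R_{\beta,t}(k),
\]
which is \eqref{key}. Its maximum over $\beta$ is $(t-k)F(k)+\max\{k-\gamma,0\}$. Setting $k=0$ gives the claim about null classifiers.

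Let $\rho\ne0$, so that choosing $r\in\mathbf{R}$ is the same as choosing $k=r\rho\in\mathbf{R}$. The equations \eqref{peaks} read $\psi_\beta(k_\beta)=t$. Lemma \ref{price} shows that their solutions exist and are unique, and proves (i). Setting $k=k^*$ in the payoff above proves (iv).

Write $M_\beta=R_{\beta,t}(k_\beta)$. The most that type $\gamma$ can get by complying is $t-\gamma+M_1$, attained only at $k_1$. The most she can get by not complying is $M_0$, attained only at $k_0$. The first exceeds the second by $t+M_1-M_0-\gamma=\hat\gamma-\gamma$. This proves (ii).

If $\gamma_\mu\ne\hat\gamma$, more than half of the population lies on the median's side of $\hat\gamma$, and all of these voters strictly prefer $k^*$ to every other price. If $\gamma_\mu=\hat\gamma$, the lower half has $k_1$ as its only ideal price and the upper half has $k_0$, so these two prices tie. Against any third price, $k_1$ has the strict support of the lower half, of the median, and by continuity of the types just above the median. This proves (iii).
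\end{proof}

\noindent This completes the proof of the main theorem. The remaining proofs concern the designer.

\bigskip

\noindent\textbf{Proposition \ref{shape}} \textit{The sign of $\lambda_s\kappa_s$ determines the shape of $U$ in $\delta_s$.}

\begin{proof}
Hold the other coordinate fixed. Then $k$ is a nonconstant affine function of $\delta_s$. Suppose that $\lambda_s\ne0$. By \eqref{slopes}, $W=(\lambda_s/\kappa_s)(k-c)$ for some constant $c$, and $bq-w_sW$ is constant. So \eqref{designer} becomes
\[
U=\text{constant}+W\cdot\bigl(F(k)-w_s\bigr)=\text{constant}-\frac{\lambda_s}{\kappa_s}\,R_{w_s,c}(k).
\]
Since $ab\ge0$ we have $w_s\in[0,1]$, and Lemma \ref{price} applies. If instead $\lambda_s=0$, then $ab\ge0$ forces $b(1-\phi_s)=0$. Both $bq$ and $W$ are then constant, and $U=\text{constant}+W\,F(k)$.
\end{proof}

\noindent\textbf{Proposition \ref{equil}} \textit{Equilibria with $r=0$ exist under the condition in (i), and non-null equilibria take the form in (ii).}

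\begin{proof}
(i) Since $k^*\neq0$, the median voter chooses $r=0$ only against a null classifier, that is, when $x_1=x_0$. Against such a classifier every reward is optimal for her. At $r=0$, $U$ is affine in $(x_1,x_0)$. Its slope in $x_s$ is $\lambda_s(F(0)-w_s)$ if $\lambda_s>0$, and zero if $\lambda_s=0$. An affine function on the square has a maximizer on the diagonal $x_1=x_0$ if and only if its two slopes do not have strictly opposite signs. This is the stated condition, because $w_0-w_1=ab(2\phi-1)/(\lambda_0\lambda_1)\ge0$ whenever $\lambda_0\lambda_1\neq0$.

(ii) Proposition \ref{main} gives $r\rho=k^*$. Let $s$ be the signal with $\kappa_s>0$ and $j$ the other one, so that $s=1$ exactly when $r>0$.

We first show that $x_s\in\{0,1\}$. This follows from Proposition \ref{shape} unless $\lambda_s=0$ and $W=0$. In that event $U=A_0+ap=B_1-bq\le\min\{A_1,B_1\}$. Also $a=0$ or $b=0$, so one of the two constant decisions earns $F(0)A_1+(1-F(0))B_1$. By hypothesis $A_1\ne B_1$, so this is a strict improvement, contrary to optimality.

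Since $k^*=\kappa_s(x_s-x_j)$, we have $x_s=1$ if $k^*>0$ and $x_s=0$ if $k^*<0$. Put $z=x_j-x_s$ and $m=|z|$. This gives the four classifiers in the table. Moreover $k^*=\kappa_jz$ and $W=\overline W+\lambda_jz$, where $\overline W=A_1-B_0$ if $x_s=1$ and $\overline W=A_0-B_1$ if $x_s=0$. Differentiating \eqref{designer} at fixed $r$ gives
\begin{align*}
z\,\frac{\partial U}{\partial x_j}
&=z\bigl[\lambda_jF(k^*)-b(1-\phi_j)\bigr]+k^*f(k^*)\,W\\
&=zH_j+k^*f(k^*)\,\overline W
=\operatorname{sgn}(k^*)\,(G-mH).
\end{align*}
The designer can always move $x_j$ toward $x_s$, so this quantity is nonnegative. If $m<1$, then $x_j$ is interior and the quantity is zero.
\end{proof}

\end{document}
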